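\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[itemize]{nosep}
\newlist{enua}{enumerate}{1}
\setlist[enua]{label={\upshape(\arabic*)},nosep}
\newlist{enur}{enumerate}{1}
\setlist[enur]{label={\upshape(\roman*)},nosep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
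\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Qcoh}{\mathsf{Qcoh}}
\DeclareMathOperator{\catmod}{\mathsf{mod}}
\newcommand{\shHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\ass}{\mathrm{ass}}
\newcommand{\catS}{\mathcal{S}}
\newcommand{\catX}{\mathcal{X}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shK}{\mathscr{K}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shQ}{\mathscr{Q}}

\begin{document}

\title{A short proof of the classification of torsionfree classes of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito proved that, on a divisorial noetherian scheme, the torsionfree classes of coherent sheaves that are stable under twisting by line bundles correspond to the subsets of the scheme. We prove this theorem by taking the kernel of a single morphism out of a minimal counterexample. The argument needs no reduction to sheaves with one associated point, no injective objects and no localization of categories.

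We also give short proofs of Saito's accompanying theorems on torsion classes, on IE-closed subcategories and on Serre subcategories of a torsionfree class, and we remove the ample line bundle from the last of them. Finally, we determine the noetherian schemes on which the classification of torsionfree classes holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Many subcategories of the category $\coh X$ of coherent sheaves on a noetherian scheme $X$ are determined by sets of points. The model is Gabriel's theorem \cite{Gabriel}, which matches Serre subcategories with specialization-closed subsets. (The terminology is recalled in Definition~\ref{dfn:subcat}.) For the category $\catmod R$ of finitely generated modules over a commutative noetherian ring, Takahashi \cite{Takahashi} matched torsionfree classes with arbitrary subsets of $\Spec R$. Several other closure conditions give nothing new in $\catmod R$. Torsion classes and narrow subcategories are Serre by Stanley--Wang \cite{SW}, and so are tensor ideals closed under summands and extensions by Iima--Matsui--Shimada--Takahashi \cite{IMST}. IE-closed subcategories are torsionfree classes by Enomoto \cite{Enomoto}.

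Saito \cite{Saito} carried these results over to schemes. Call $\shF\otimes\shL$ a \emph{twist} of $\shF$ when $\shL$ is a line bundle, and put
\[
\Ass\catX:=\bigcup_{\shF\in\catX}\Ass\shF,
\qquad
\coh^{\ass}_{\Phi}X:=\{\shF\in\coh X\mid \Ass\shF\subseteq\Phi\}
\]
for a subcategory $\catX\subseteq\coh X$ and a subset $\Phi\subseteq X$. Our first purpose is to give a simpler proof of the main theorem of \cite{Saito}.

\begin{thma}[{$=$ Theorem~\ref{thm:torf}; \cite[Theorem 3.13]{Saito}}]\label{thma:torf}
For a divisorial noetherian scheme $X$, the map $\Phi\mapsto\coh^{\ass}_{\Phi}X$ is a bijection from the subsets of $X$ to the torsionfree classes of $\coh X$ closed under twists. Its inverse is $\catX\mapsto\Ass\catX$.
\end{thma}

The content of the theorem is that $\Ass\shF\subseteq\Ass\catX$ forces $\shF\in\catX$. The proof in \cite[\S3.2]{Saito} has three stages.
\begin{enua}
\item For $x\in\Ass\catX$, the structure sheaf $\shO_{Z_x}$ of the closure of $x$ is embedded in an object of $\catX$.
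\item A sheaf whose only associated point is $x$ is filtered by iterated kernels of maps to twists of sums of copies of $\shO_{Z_x}$. At each step one lifts a generating set of the homomorphisms from the stalk to $\kappa(x)$.
\item A general sheaf is filtered by sheaves with one associated point each, without creating new associated points. This stage follows Iyama--Kimura \cite{IK}.
\end{enua}
The affine proofs in \cite[\S4]{Takahashi} and \cite[\S3]{IMST} have the same shape. We know of two other routes. Krause \cite[\S2]{Krause} treats the affine case by passing to arbitrary modules and using the structure of injective modules. Saito \cite{Saito26} has recently recovered Theorem~\ref{thma:torf} from a theorem on symmetric monoidal Grothendieck categories, which rests on the orbit atom spectrum and on localization at its points.

Our proof replaces the three stages by one step. Let $x$ be a generic point of $\Supp\shF$, and let $\shG$ be any object of $\catX$ with $x\in\Ass\shG$. Some morphism from $\shF$ to a twist of $\shG$ is nonzero at $x$. Its image lies in $\catX$. Its kernel is shorter than $\shF$ at $x$, and so lies in $\catX$ by induction.

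The idea of shortening a stalk of finite length by passing to a kernel is Takahashi's \cite[Lemma 4.2]{Takahashi}, and it underlies stage (2). Our observation is that, combined with the usual noetherian induction on supports, it applies to an arbitrary source, an arbitrary target and a single morphism. Stages (1) and (3) are then unnecessary. The complete proof is \S\ref{ss:torf}, and it uses only the textbook Facts~\ref{fct:ass} and~\ref{fct:gen}.

Our second purpose is to treat the other general theorems of \cite{Saito} in the same direct way.

\begin{thma}[{$=$ Theorems~\ref{thm:tors} and~\ref{thm:IE}; \cite[Theorems 3.21 and 3.24]{Saito}}]\label{thma:collapse}
Let $\catX$ be a subcategory of $\coh X$, where $X$ is divisorial and noetherian.
\begin{enua}
\item $\catX$ is Serre if and only if it is a tensor ideal closed under summands and extensions, if and only if it is closed under twists and has any one of the following properties: torsion, wide, ICE-closed, narrow.
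\item If $\catX$ is closed under twists, then being torsionfree, being IKE-closed and being IE-closed are equivalent for $\catX$.
\end{enua}
\end{thma}

In \cite{Saito}, part (2) is deduced from part (1) and a theorem of Enomoto, and is then used to classify the Serre subcategories of a torsionfree class. Here both part (2) and that classification come from one pullback argument (Lemma~\ref{lem:ascent}), independently of part (1). This also gives a stronger statement.

\begin{thma}[{$=$ Theorem~\ref{thm:Serre}}]\label{thma:Serre}
Let $\Psi$ be a subset of an arbitrary noetherian scheme $X$. The map $\Phi\mapsto\coh^{\ass}_{\Phi}X$ is a bijection from the subsets of $\Psi$ closed under specialization in $\Psi$ to the Serre subcategories of the exact category $\coh^{\ass}_{\Psi}X$. Its inverse is $\catS\mapsto\Ass\catS$.
\end{thma}

When $X$ has an ample line bundle, Theorems~\ref{thma:torf} and~\ref{thma:Serre} together give \cite[Theorem 4.3]{Saito}. The case $\Psi=X$ is Gabriel's theorem.

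Line bundles enter our proof of Theorem~\ref{thma:torf} only once, so it is easy to see exactly what is required of them.

\begin{thma}[{$=$ Theorem~\ref{thm:sharp}}]\label{thma:sharp}
The conclusion of Theorem~\ref{thma:torf} holds for a noetherian scheme $X$ if and only if every nonzero coherent sheaf on $X$ receives a nonzero morphism from a line bundle.
\end{thma}

This condition is strictly weaker than the sufficient condition in \cite[Corollary 6.6]{Saito26}; see Example~\ref{ex:schemes}. We have not found Theorem~\ref{thma:sharp}, or Theorem~\ref{thma:Serre} in this generality, in the literature. We do not revisit the computations on curves in \cite[\S5]{Saito}, nor the abstract setting of \cite{Saito26}.

\medskip
\noindent
{\bf Conventions.}
Throughout, $X$ is a noetherian scheme. Sheaves and subsheaves are coherent unless we say otherwise. Subcategories are full, are closed under isomorphisms and contain $0$. For $x\in X$, we write $\kappa(x)$ for the residue field and $Z_x$ for $\overline{\{x\}}$ with its reduced structure. A \emph{generic point} of a closed set is the generic point of one of its irreducible components. For a subcategory $\catX$, we put $\Supp\catX:=\bigcup_{\shF\in\catX}\Supp\shF$; this set is closed under specialization. Numbered references to papers with an arXiv identifier follow the arXiv version.

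\section{Preliminaries}\label{s:pre}

\subsection{Closure conditions}
We use the terminology of \cite{Saito}.

\begin{dfn}\label{dfn:subcat}
Let $\catX$ be a subcategory of $\coh X$ closed under extensions. It is named as follows, according to the further operations under which it is closed.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\emph{torsionfree class}: & subobjects & \emph{narrow}: & cokernels\\
\emph{torsion class}: & quotients & \emph{IE-closed}: & images\\
\emph{Serre}: & subobjects, quotients & \emph{IKE-closed}: & images, kernels\\
\emph{wide}: & kernels, cokernels & \emph{ICE-closed}: & images, cokernels
\end{tabular}
\end{center}
Here kernels, images and cokernels are those of morphisms between objects of $\catX$.

A \emph{conflation} of $\catX$ is a short exact sequence with all three terms in $\catX$. A subcategory $\catS\subseteq\catX$ is a \emph{Serre subcategory of $\catX$} if the middle term of a conflation lies in $\catS$ exactly when both end terms do.
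\end{dfn}

A subcategory of $\coh X$ is a \emph{tensor ideal} if it is stable under $-\otimes\shF$ for every $\shF\in\coh X$.

\subsection{Associated points and line bundles}
A point $x$ belongs to $\Ass\shF$ if $\kappa(x)$ embeds in the $\shO_{X,x}$-module $\shF_x$. In particular, twisting does not change $\Ass\shF$.

\begin{fct}[{\cite[\S3.1]{EGA4}}]\label{fct:ass}
Let $\shF\in\coh X$.
\begin{enua}
\item $\Ass\shF\subseteq\Supp\shF$. If $x$ is a generic point of $\Supp\shF$, then $\shF_x$ has finite length and $x\in\Ass\shF$. Hence each point of $\Supp\shF$ is a specialization of an associated point, and $\Ass\shF=\emptyset$ only for $\shF=0$.
\item $\Ass\shF'\subseteq\Ass\shF\subseteq\Ass\shF'\cup\Ass(\shF/\shF')$ for each subsheaf $\shF'\subseteq\shF$.
\item $\Ass\shO_{Z_x}=\{x\}$ for each $x\in X$.
\end{enua}
\end{fct}

By (2), $\coh^{\ass}_{\Phi}X$ is a torsionfree class closed under twists for every $\Phi\subseteq X$. By (3),
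\begin{equation}\label{eq:easy}
\Ass(\coh^{\ass}_{\Phi}X)=\Phi .
\end{equation}

The scheme $X$ is \emph{divisorial} if it has an ample family of line bundles. Equivalently, the nonvanishing loci $X_f$ of global sections $f$ of line bundles form a basis of its topology. A scheme with an ample line bundle is divisorial. We need only the following standard consequence, whose proof we recall.

\begin{fct}[{\cite[Expos\'e II, 2.2.3]{SGA6}}]\label{fct:gen}
If $X$ is divisorial, then every $\shF\in\coh X$ is a quotient of a finite direct sum of line bundles.
\end{fct}
\begin{proof}
Any germ of $\shF$ is represented by a section $t$ over some $X_f$, with $f\in\Gamma(X,\shL)$. For large $n$, the section $t\otimes f^{n}$ extends to a global section of $\shF\otimes\shL^{\otimes n}$ \cite[Lemma II.5.14]{Hartshorne}. The image of the corresponding map $\shL^{\otimes-n}\to\shF$ contains the germ. So $\shF$ is the sum of such images, and finitely many suffice because $\shF$ is noetherian.
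\end{proof}

\section{Subcategories of the category of coherent sheaves}\label{s:subcat}

In this section we prove Theorems~\ref{thma:torf} and~\ref{thma:collapse}. The three subsections share Lemma~\ref{lem:map} and are otherwise independent of one another.

\subsection{Torsionfree classes closed under twists}\label{ss:torf}

We begin by producing one morphism. The lemma is a weak form of \cite[Lemma 3.7]{Saito}, and its first step is familiar from the classical formula $\Ass\Hom(M,N)=\Supp M\cap\Ass N$.

\begin{lem}\label{lem:map}
Suppose that $X$ is divisorial. Let $\shF,\shG\in\coh X$ and $x\in\Supp\shF\cap\Ass\shG$. Then for some line bundle $\shL$ there is a morphism $\shF\otimes\shL\to\shG$, or equivalently $\shF\to\shG\otimes\shL^{\vee}$, whose stalk at $x$ is nonzero.
\end{lem}
\begin{proof}
By Nakayama's lemma $\shF_x$ surjects onto $\kappa(x)$, which embeds in $\shG_x$. So the coherent sheaf $\shHom(\shF,\shG)$ has nonzero stalk $\Hom_{\shO_{X,x}}(\shF_x,\shG_x)$ at $x$. By Fact~\ref{fct:gen}, some morphism $\shL\to\shHom(\shF,\shG)$ from a line bundle has nonzero stalk at $x$. Take its adjoint.
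\end{proof}

\begin{thm}\label{thm:torf}
Suppose that $X$ is divisorial. Every torsionfree class $\catX$ of $\coh X$ closed under twists equals $\coh^{\ass}_{\Ass\catX}X$. Consequently, $\Phi\mapsto\coh^{\ass}_{\Phi}X$ and $\catX\mapsto\Ass\catX$ are inverse bijections between the subsets of $X$ and these torsionfree classes.
\end{thm}
\begin{proof}
The second assertion follows from the first and \eqref{eq:easy}. For the first, we must show that every sheaf $\shF$ with $\Ass\shF\subseteq\Ass\catX$ lies in $\catX$.

Suppose not. As $X$ is noetherian, there is a minimal set $Z$ among the supports of counterexamples, and $Z\ne\emptyset$. Fix a generic point $x$ of $Z$. Among the counterexamples with support $Z$, choose $\shF$ so that the finite length of $\shF_x$ is least.

We have $x\in\Ass\shF\subseteq\Ass\catX$, so $x\in\Ass\shG$ for some $\shG\in\catX$. Lemma~\ref{lem:map} gives $\psi\colon\shF\to\shG\otimes\shL^{\vee}$ with $\psi_x\neq0$. Consider
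\[
0\to\Ker\psi\to\shF\to\Ima\psi\to0 .
\]
The image lies in $\catX$, being a subsheaf of a twist of $\shG$. The kernel is supported in $Z$ and its stalk at $x$ is shorter than $\shF_x$, so it is not a counterexample. Since $\Ass(\Ker\psi)\subseteq\Ass\shF\subseteq\Ass\catX$, the kernel lies in $\catX$ too. Hence $\shF\in\catX$, a contradiction.
\end{proof}

\begin{rmk}
For $X=\Spec R$, every sheaf is a quotient of a free one, so we may take $\shL=\shO_X$. Closure under twists is then not used, and the argument proves Takahashi's theorem \cite[Theorem 4.1]{Takahashi}.
\end{rmk}

\subsection{Torsion classes closed under twists}\label{ss:tors}

The work in this subsection is the next proposition. Its reduction to the sheaves $\shO_{Z_x}$, and the idea of exhibiting $\shO_{Z_x}$ as a summand of an extension, come from \cite[Lemma 2.1]{IMST} and \cite[Lemmas 3.18 and 3.19]{Saito}. Those proofs continue with a primary decomposition and two exact sequences, for which we substitute the single sequence \eqref{eq:summand}.

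\begin{prp}\label{prp:ideal}
Suppose that $X$ is divisorial, and let $\catX$ be a tensor ideal of $\coh X$ closed under summands and extensions. Then $\catX=\{\shF\in\coh X\mid\Supp\shF\subseteq\Supp\catX\}$.
\end{prp}
\begin{proof}
Put $\Phi:=\{x\in X\mid\shO_{Z_x}\in\catX\}$. We first show that $\Supp\shF\subseteq\Phi$ implies $\shF\in\catX$. Let $\shF'$ be maximal among the subsheaves of $\shF$ lying in $\catX$. If $\shF'\neq\shF$, pick $x\in\Ass(\shF/\shF')\subseteq\Phi$. Lemma~\ref{lem:map} gives a morphism $\shO_{Z_x}\otimes\shL\to\shF/\shF'$ that is nonzero, and hence injective, on the stalk $\kappa(x)$. Its kernel has no associated point and so vanishes. The preimage in $\shF$ of its image lies in $\catX$ and is larger than $\shF'$, which is impossible.

It remains to show that $\Supp\catX\subseteq\Phi$. Otherwise choose $x\in\Supp\catX\setminus\Phi$ with $Z:=Z_x$ minimal, so that $Z\setminus\{x\}\subseteq\Phi$. Take $\shG\in\catX$ with $\shG_x\neq0$. Replacing $\shG$ by $\shG\otimes\shO_Z$, which is still nonzero at $x$, we may assume that $\shG$ is an $\shO_Z$-module. After twisting $\shG$, Lemma~\ref{lem:map} gives a nonzero morphism $f\colon\shG\to\shO_Z$. By Fact~\ref{fct:gen}, there are a line bundle $\shL$ and a morphism $s\colon\shL\otimes\shO_Z\to\shG$ with $fs\neq0$.

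As a nonzero map of line bundles on the integral scheme $Z$, the map $fs$ is injective, and it is bijective at $x$. So $\Cok(fs)\in\catX$ by the first paragraph. Consider
\begin{equation}\label{eq:summand}
0\to\shG\to\shO_Z\oplus\Cok s\to\Cok(fs)\to0,
\end{equation}
with maps $g\mapsto(f(g),\bar g)$ and $(a,\bar g)\mapsto\overline{a-f(g)}$. We check exactness on stalks. The first map is injective because $fs$ is, the second is surjective, and their composite is zero. If $a-f(g)=fs(t)$, then $(a,\bar g)$ is the image of $g+s(t)$. Thus $\shO_Z$ is a summand of an extension of objects of $\catX$, contrary to $x\notin\Phi$.
\end{proof}

\begin{thm}\label{thm:tors}
Suppose that $X$ is divisorial. For a subcategory $\catX\subseteq\coh X$, these properties are equivalent:
\begin{enur}
\item Serre;
\item a torsion class, and closed under twists;
\item wide, and closed under twists;
\item ICE-closed, and closed under twists;
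\item narrow, and closed under twists;
\item a tensor ideal, and closed under summands and extensions.
\end{enur}
\end{thm}
\begin{proof}
By Gabriel's theorem, membership in a Serre subcategory depends only on the support. (We reprove this in Corollary~\ref{cor:Gabriel}, without using the present subsection.) So (i) implies (ii) and (iii). By the definitions, each of these implies (iv), and (iv) implies (v).

Assume (v). A summand is the cokernel of an idempotent, so $\catX$ is closed under summands. By Fact~\ref{fct:gen}, any $\shF\in\coh X$ is the cokernel of a map between finite sums of line bundles. For $\shG\in\catX$, the sheaf $\shG\otimes\shF$ is therefore the cokernel of a map between finite sums of twists of $\shG$. This gives (vi). Finally, (vi) implies (i) by Proposition~\ref{prp:ideal}.
\end{proof}

\subsection{IE-closed subcategories closed under twists}\label{ss:IE}

In \S\ref{ss:torf} we shrank a sheaf by mapping out of it. We now enlarge a subsheaf by mapping into the quotient. The next lemma takes the place of Enomoto's theorem that an IE-closed subcategory is the intersection of a torsion class and a torsionfree class \cite[Theorem 2.7]{Enomoto}. The use of a pullback is borrowed from the proof of that theorem; see \cite[Lemma 4.23]{Enomoto2}.

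\begin{lem}\label{lem:ascent}
Let $\catX\subseteq\coh X$ be closed under extensions. A sheaf $\shF$ lies in $\catX$ provided that
\begin{enumerate}[label={\upshape(\alph*)},nosep]
\item every nonzero quotient of $\shF$ receives a nonzero morphism from an object of $\catX$, and
\item every morphism from an object of $\catX$ to $\shF$ has its image in $\catX$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\shF'$ be maximal among the subsheaves of $\shF$ lying in $\catX$. If $\shF'\neq\shF$, then (a) gives a nonzero morphism $\shG\to\shF/\shF'$ with $\shG\in\catX$. The pullback $\shE:=\shF\times_{\shF/\shF'}\shG$ fits in an exact sequence $0\to\shF'\to\shE\to\shG\to0$, so $\shE\in\catX$. The image of $\shE\to\shF$ strictly contains $\shF'$ and lies in $\catX$ by (b), a contradiction.
\end{proof}

\begin{thm}\label{thm:IE}
Suppose that $X$ is divisorial, and let $\catX\subseteq\coh X$ be closed under twists. Then $\catX$ is a torsionfree class if and only if it is IKE-closed, if and only if it is IE-closed.
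\end{thm}
\begin{proof}
Each property implies the next. Let $\catX$ be IE-closed and let $\shF\subseteq\shG$ with $\shG\in\catX$. We apply Lemma~\ref{lem:ascent} to $\shF$. Condition (b) holds because a morphism to $\shF$ is also a morphism to $\shG$. A nonzero quotient $\shQ$ of $\shF$ has an associated point, which lies in $\Supp\shG$. So Lemma~\ref{lem:map} gives a nonzero morphism $\shG\otimes\shL\to\shQ$, and (a) holds.
\end{proof}

\section{Serre subcategories of a torsionfree class}\label{s:Serre}

In this section we prove Theorem~\ref{thma:Serre}, so $X$ is any noetherian scheme. We apply Lemma~\ref{lem:ascent} again, with suitable subsheaves of $\shG^{\oplus n}$ in the role of the twists of $\shG$. Two standard facts are needed to construct them.

\begin{fct}\label{fct:sub}
Let $\shF\in\coh X$ and $x\in X$.
\begin{enua}
\item Every submodule of $\shF_x$ is the stalk of a subsheaf of $\shF$.
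\item If $x\in\Ass\shF$, then $\Ass\shF'=\{x\}$ for some subsheaf $\shF'\subseteq\shF$.
\end{enua}
\end{fct}
\begin{proof}
(1) On an affine neighborhood $U$ of $x$, take the preimage of the submodule in $\shF(U)$. Every coherent subsheaf of $\shF|_U$ extends to one of $\shF$ \cite[(9.4.7)]{EGA1}.

(2) Primary decomposition \cite[(3.2.6)]{EGA4} embeds $\shF$ in a finite sum $\bigoplus_{y\in\Ass\shF}\shF^{y}$ with $\Ass\shF^{y}=\{y\}$. The subsheaf $\shF\cap\shF^{x}$ is nonzero, because $\shF$ cannot embed in $\bigoplus_{y\neq x}\shF^{y}$.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\shG,\shQ\in\coh X$ and $x\in\Supp\shG\cap\Ass\shQ$. For some $n\geq1$ there is a subsheaf $\shK\subseteq\shG^{\oplus n}$ such that $\Ass(\shG^{\oplus n}/\shK)\subseteq\Ass\shG$ and $\Hom(\shK,\shQ)\neq0$.
\end{lem}

If $X$ has an ample line bundle, as in \cite{Saito}, this is immediate. The line bundle $\shL$ in Lemma~\ref{lem:map} can then be taken with $\shL^{\vee}$ globally generated. It embeds in some $\shO_X^{\oplus n}$ with locally free cokernel, and $\shK=\shG\otimes\shL$ will do.

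\begin{proof}[Proof in general]
By Fact~\ref{fct:sub}\,(2) we may assume that $\Ass\shQ=\{x\}$, so that $\Supp\shQ=Z_x$. Choose a nonzero map $\phi\colon\shG_x\twoheadrightarrow\kappa(x)\hookrightarrow\shQ_x$. Cover $Z_x$ by affine open subsets $U_1,\dots,U_n$ of $X$ that contain $x$. Since $\Hom$ of finitely generated modules commutes with localization, there are morphisms $\psi_i\colon\shG|_{U_i}\to\shQ|_{U_i}$ and units $u_i\in\shO_{X,x}$ with $\phi=u_i\,(\psi_i)_x$. Using Fact~\ref{fct:sub}\,(1), choose $\shK\subseteq\shG^{\oplus n}$ maximal subject to
\[
\shK_x=\{(u_1g,\dots,u_ng)\mid g\in\shG_x\}.
\]

Put $\shE:=\shG^{\oplus n}/\shK$, so that $\shE_x\cong\shG_x^{\oplus(n-1)}$. Let $y\in\Ass\shE$. By Fact~\ref{fct:sub}\,(2), $\shE$ has a subsheaf with support $Z_y$. By the maximality of $\shK$, this subsheaf is nonzero at $x$, so $x\in Z_y$. Localizing the isomorphism at $x$ gives $\shE_y\cong\shG_y^{\oplus(n-1)}$, and hence $y\in\Ass\shG$.

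Let $\theta_i\colon\shK|_{U_i}\to\shQ|_{U_i}$ be the $i$th projection followed by $\psi_i$. All the $\theta_i$ have the same stalk at $x$, namely $(u_1g,\dots,u_ng)\mapsto\phi(g)$. On $U_i\cap U_j$, the image of $\theta_i-\theta_j$ is thus a subsheaf of $\shQ$ vanishing at $x$. It has no associated point, so it is zero. As $\shQ$ vanishes outside $Z_x$, the $\theta_i$ and the zero map on $X\setminus Z_x$ glue to a morphism $\shK\to\shQ$, which is nonzero at $x$.
\end{proof}

\begin{thm}\label{thm:Serre}
Let $\Psi\subseteq X$ and $\catX:=\coh^{\ass}_{\Psi}X$.
\begin{enua}
\item If $\Phi\subseteq\Psi$ is closed under specialization in $\Psi$, then $\coh^{\ass}_{\Phi}X$ is a Serre subcategory of $\catX$.
\item Every Serre subcategory $\catS$ of $\catX$ equals $\coh^{\ass}_{\Phi}X$ for $\Phi:=\Psi\cap\Supp\catS$.
\item The maps $\Phi\mapsto\coh^{\ass}_{\Phi}X$ and $\catS\mapsto\Ass\catS$ are inverse bijections between the subsets in {\upshape(1)} and the Serre subcategories of $\catX$.
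\end{enua}
\end{thm}
\begin{proof}
(1) By Fact~\ref{fct:ass}\,(1), a sheaf $\shF\in\catX$ satisfies $\Ass\shF\subseteq\Phi$ if and only if $\Psi\cap\Supp\shF\subseteq\Phi$. In a conflation, the support of the middle term is the union of the other two supports.

(2) Clearly $\catS\subseteq\coh^{\ass}_{\Phi}X$. Conversely, let $\Ass\shF\subseteq\Phi$. Then $\shF\in\catX$ and $\Supp\shF\subseteq\Supp\catS$. The subcategory $\catS$ is closed under extensions in $\coh X$, so it suffices to check the conditions of Lemma~\ref{lem:ascent} for $\catS$ and $\shF$.

For (a), let $\shQ$ be a nonzero quotient of $\shF$. Choose $x\in\Ass\shQ$ and $\shG\in\catS$ with $x\in\Supp\shG$, and take $\shK$ as in Lemma~\ref{lem:graph}. Then $0\to\shK\to\shG^{\oplus n}\to\shG^{\oplus n}/\shK\to0$ is a conflation of $\catX$. So $\shK\in\catS$, and $\shK$ has a nonzero morphism to $\shQ$.

For (b), let $h\colon\shE\to\shF$ with $\shE\in\catS$. As $\catX$ is closed under subobjects, $0\to\Ker h\to\shE\to\Ima h\to0$ is a conflation of $\catX$. So $\Ima h\in\catS$.

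(3) The set $\Phi$ in (2) is closed under specialization in $\Psi$. Now combine (1), (2) and \eqref{eq:easy}.
\end{proof}

\begin{cor}[{\cite{Gabriel}}]\label{cor:Gabriel}
Every Serre subcategory $\catS$ of $\coh X$ consists of all the sheaves with support in $\Supp\catS$.
\end{cor}
\begin{proof}
Take $\Psi=X$ in Theorem~\ref{thm:Serre}\,(2), and recall that $\Ass\shF\subseteq\Supp\shF$.
\end{proof}

The next corollary is \cite[Theorem 4.3]{Saito}, with an ample family in place of an ample line bundle.

\begin{cor}
Suppose that $X$ is divisorial, and let $\catX$ be a torsionfree class of $\coh X$ closed under twists. Then $\catS\mapsto\Ass\catS$ and $\Phi\mapsto\coh^{\ass}_{\Phi}X$ are inverse bijections between the Serre subcategories of $\catX$ and the specialization-closed subsets of the subspace $\Ass\catX$ of $X$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:torf}, we may apply Theorem~\ref{thm:Serre} with $\Psi=\Ass\catX$.
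\end{proof}

\section{Examples beyond divisorial schemes}\label{s:ex}

In this section we find the exact range of Theorem~\ref{thm:torf} and give examples on both sides of it.

\begin{thm}\label{thm:sharp}
For a noetherian scheme $X$, these conditions are equivalent:
\begin{enur}
\item Every torsionfree class of $\coh X$ closed under twists has the form $\coh^{\ass}_{\Phi}X$.
\item Every nonzero coherent sheaf receives a nonzero morphism from a line bundle.
\end{enur}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). The sheaves that receive no nonzero morphism from any line bundle form a torsionfree class closed under twists, say $\coh^{\ass}_{\Phi}X$. It contains no $\shO_{Z_x}$, since $\shO_{Z_x}$ is a quotient of $\shO_X$. So $\Phi=\emptyset$ and the class is zero.

(ii)$\Rightarrow$(i). The proof of Theorem~\ref{thm:torf} uses divisoriality only through Lemma~\ref{lem:map}, so we prove that lemma under (ii). By Fact~\ref{fct:sub}\,(2) we may assume that $\Ass\shG=\{x\}$. As before, $\shHom(\shF,\shG)\neq0$, so (ii) yields a nonzero morphism $\shF\otimes\shL\to\shG$. Its image has an associated point, which must be $x$. Hence its stalk at $x$ is nonzero.
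\end{proof}

\begin{ex}\label{ex:schemes}
We test condition (ii) in three cases.
\begin{enua}
\item Suppose that $\Qcoh X$ is generated by iterated extensions of line bundles. A nonzero sheaf $\shF$ receives a nonzero map from such an extension. The first step of the filtration on which this map is nonzero induces a nonzero map from a line bundle to $\shF$. So (ii) holds, and we recover \cite[Corollary 6.6]{Saito26}.

\item Let $X$ be the affine plane over a field with its origin doubled. Its diagonal is not affine, so $\Qcoh X$ is not generated by vector bundles \cite[Proposition 1.3]{Totaro}, and (1) does not apply. Still, every nonzero $\shF\in\coh X$ has a nonzero global section. This is clear if $\shF$ is supported at the two origins. Otherwise the direct image of $\shF$ under $X\to\mathbb{A}^2$ is a nonzero quasi-coherent sheaf on an affine scheme. So the classification holds on $X$.

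\item Schr\"oer \cite{Schroer} constructed a proper normal integral surface $X$ over a field on which every line bundle is trivial. Since $\Gamma(X,\shO_X)$ is a field, the ideal sheaf of a closed point has no nonzero global section. So the classification of torsionfree classes fails on $X$, although Theorem~\ref{thm:Serre} holds there.
\end{enua}
\end{ex}

\begin{thebibliography}{IMST}

\bibitem[Eno1]{Enomoto2}
H.~Enomoto, \emph{From the lattice of torsion classes to the posets of wide subcategories and ICE-closed subcategories}, Algebr. Represent. Theory \textbf{26} (2023).

\bibitem[Eno2]{Enomoto}
H.~Enomoto, \emph{IE-closed subcategories of commutative rings are torsion-free classes}, arXiv:2304.03260.

\bibitem[Gab]{Gabriel}
P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[EGA1]{EGA1}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Publ. Math. IH\'ES \textbf{4} (1960).

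\bibitem[EGA4]{EGA4}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[Har]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[IMST]{IMST}
K.~Iima, H.~Matsui, K.~Shimada and R.~Takahashi, \emph{When is a subcategory Serre or torsionfree?}, arXiv:2203.00228.

\bibitem[IK]{IK}
O.~Iyama and Y.~Kimura, \emph{Classifying subcategories of modules over Noetherian algebras}, arXiv:2106.00469.

\bibitem[Kra]{Krause}
H.~Krause, \emph{Thick subcategories of modules over commutative rings} (with an appendix by S.~Iyengar), arXiv:math/0703158.

\bibitem[Sai1]{Saito}
S.~Saito, \emph{Classifying torsionfree classes of the category of coherent sheaves and their Serre subcategories}, arXiv:2304.06918.

\bibitem[Sai2]{Saito26}
S.~Saito, \emph{Atom spectra of symmetric monoidal abelian categories and classification of subcategories}, arXiv:2604.25511.

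\bibitem[Sch]{Schroer}
S.~Schr\"oer, \emph{On non-projective normal surfaces}, Manuscripta Math. \textbf{100} (1999), 317--321.

\bibitem[SGA6]{SGA6}
P.~Berthelot, A.~Grothendieck and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Mathematics \textbf{225}, Springer, 1971.

\bibitem[SW]{SW}
D.~Stanley and B.~Wang, \emph{Classifying subcategories of finitely generated modules over a Noetherian ring}, J. Pure Appl. Algebra \textbf{215} (2011), 2684--2693.

\bibitem[Tak]{Takahashi}
R.~Takahashi, \emph{Classifying subcategories of modules over a commutative noetherian ring}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 767--782; arXiv:0808.0058.

\bibitem[Tot]{Totaro}
B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\end{thebibliography}

\end{document}
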